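\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cat}{\mathrm{Cat}_\infty}
\newcommand{\prst}{\mathrm{PrSt}_\infty}
\newcommand{\calg}{\mathrm{CAlg}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\corr}{\mathrm{Corr}}
\newcommand{\comp}{\mathrm{Comp}}
\newcommand{\smcomp}{\mathrm{SmComp}}
\newcommand{\nag}{\mathrm{Nag}}
\newcommand{\bc}{\mathrm{BC}}
\newcommand{\fam}{\mathrm{Fam}}
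\newcommand{\cpt}{\mathrm{Cpt}}
\newcommand{\pair}{\mathrm{Pair}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\sixloc}{\mathrm{6FF}^{\mathrm{loc}}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmx}{Theorem}
\newtheorem{propx}[thmx]{Proposition}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{Local six-functor formalisms and complete varieties:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijper proved that a six-functor formalism on varieties with recollements is determined by its inverse images and tensor products on complete varieties, and she characterized the data that arise in this way. We give a short, self-contained proof. It uses no multisimplicial sets, $(\infty,2)$-categories, Grothendieck topologies or Day convolution, and it needs no noetherian hypothesis. The main step is a direct proof, for ordinary categories, that exceptional direct images exist and are unique. We also deduce her theorem on smooth complete varieties in characteristic zero.
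\end{abstract}

\tableofcontents

\section{Introduction}
A sheaf theory on varieties attaches to each variety $X$ a symmetric monoidal $\infty$-category $D(X)$, and to each morphism $f$ an inverse image $f^*$ and an exceptional direct image $f_!$. Following Mann \cite{Man}, one records these operations and their compatibilities in a lax symmetric monoidal functor
\[ D:\corr(\mathrm{Var})\to\cat \]
on the category of correspondences. One calls $D$ a six-functor formalism if the three operations have right adjoints.

Kuijper \cite{Kui23} studies the $\infty$-category $\sixloc$ of \emph{local} six-functor formalisms. These take presentable stable values, and have adjunctions $i_!\dashv i^*$ for open immersions $i$ and $p^*\dashv p_!$ for proper morphisms $p$. Moreover, each open $i:U\to X$ with closed complement $j$ gives a fiber sequence
\begin{equation}\label{eq:loc}
D(U)\xrightarrow{\ i_!\ }D(X)\xrightarrow{\ j^*\ }D(X\setminus U).
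\end{equation}
By Nagata's theorem, every $U$ is open in a complete $X$. So \eqref{eq:loc} recovers each category $D(U)$ from the values of $D$ on complete varieties. The main theorem of \cite{Kui23} upgrades this observation to an equivalence of $\infty$-categories. The difficulty is to recover all of the coherences, and to show that there is only one way to do so.

\subsection{Earlier approaches}
The proof in \cite{Kui23} has three stages. The multisimplicial gluing theorems of Liu and Zheng \cite{LZ} reduce $D$ to a functor on spans with one proper and one open leg. This functor is then viewed as a hypersheaf and restricted to complete objects, using cd-structures \cite{Voe,Kui22} and a comparison lemma for Day convolution. Finally, four types of Beck--Chevalley conditions are carried through the comparison.

The first stage has since been studied in greater generality. Dauser and Kuijper \cite{DK} show, again using \cite{LZ}, that $D$ is determined by $f^*$ and $\otimes$. Cnossen, Lenz and Linskens \cite{CLL25} construct $D$ from $f^*$ and $\otimes$ by proving a universal property for an $(\infty,2)$-category of iterated spans. Carmeli, Kapon and Nissan \cite{CKN} use internal higher algebra to extend a given $D$ uniquely to that $(\infty,2)$-category. Each of these theorems rests on substantial machinery. We use none of them, and we use no result of \cite{Kui23}.

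\subsection{Motivation and main results}
We work in a \emph{Nagata setup with complements} (Definition \ref{defn:complements}). This includes varieties over any field and all noetherian Nagata setups of \cite{Kui23}, as well as locally compact Hausdorff spaces. Let $\comp$ be the category of complete objects, and let $\prst$ be the $\infty$-category of presentable stable $\infty$-categories and colimit-preserving functors. The following is \cite[Theorem 3]{Kui23}.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmx:main}
Restriction is an equivalence from $\sixloc$ to the $\infty$-category whose objects are the lax symmetric monoidal functors $F:\comp^\op\to\prst$ such that
\begin{enumerate}[label=(\arabic*),nosep]
\item the right adjoint $p_*$ of each $p^*=F(p)$ has a right adjoint,
\item the functors $p_*$ satisfy base change and the projection formula,
\item $F(\emptyset)=0$, and $F$ sends abstract blowup squares to pullbacks,
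\end{enumerate}
and whose morphisms are the monoidal transformations that commute with all $p_*$.
\end{thmx}

The setups in this theorem are ordinary categories, so every diagonal is a monomorphism. This allows a direct proof of the following special case of the theorem of \cite{DK}.

\begin{propx}[Proposition \ref{prop:nagata}]\label{propx:nagata}
On an ordinary Nagata setup, a Nagata functor on correspondences is the same thing as a functor $\C^\op\to\cat$ that satisfies proper base change and has supports.
\end{propx}

For proper morphisms, we realize $D(X)$ as a localization of the category of pairs $(Y\to X,\ B\in D(Y))$. Correspondences act on such pairs using inverse images only. To compare this action with the given one, we factor $Y\to X$ through its graph $Y\to X\times_SY$ over a variable base $S$. For open immersions, we realize $D$ as a full subfunctor of a right Kan extension, which gives existence and uniqueness together. After Proposition \ref{propx:nagata}, only $f^*$ and $\otimes$ remain to be extended from complete objects, and this is done by taking quotients by tensor ideals.

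Resolution of singularities then gives \cite[Theorem 4]{Kui23}.

\begin{thmx}[Theorem \ref{thm:smooth}]\label{thmx:smooth}
For varieties over a field of characteristic zero, restriction to smooth complete varieties embeds $\sixloc$ fully faithfully into the $\infty$-category of lax symmetric monoidal functors $\smcomp^\op\to\prst$ and monoidal transformations that commute with all $p_*$.
\end{thmx}

Several ingredients are known. Recovering $D(U)$ from \eqref{eq:loc} is the starting point of \cite{Kui23}. Lemma \ref{lem:cpt} is due to Deligne \cite{Del}. Definition \ref{defn:nagata} follows Scholze \cite[Lecture VI]{Sch}, and Lemma \ref{lem:adjoinable} has counterparts in \cite{Kui23,DK}. Lemma \ref{lem:existence} is a form of Barwick's unfurling \cite{Bar}, built here from a free completion as in \cite{CLL25}. Kan extensions between span categories appear in \cite{Har,CLL24}, and Lemma \ref{lem:gamma} is modeled on the comparison of pointed finite sets with spans of finite sets \cite{Cra}. Treating tensor products by means of tuples comes from \cite{LZ,Man}. The induction in Lemma \ref{lem:smooth} is of Brown--Gersten type, as in \cite{Voe}. To our knowledge, the proofs of Lemmas \ref{lem:uniqueness} and \ref{lem:kan} are new, as is the resulting route to Theorem \ref{thmx:main}.

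\subsection{Linear overview}
\begin{itemize}
\item Section \ref{sect:prel} lists the standard categorical facts that we use.
\item Section \ref{sect:nagata} proves Proposition \ref{propx:nagata}. Subsection \ref{subsect:proper} treats proper morphisms and Subsection \ref{subsect:open} treats open ones.
\item Section \ref{sect:local} recalls local six-functor formalisms. Subsection \ref{subsect:comp} proves Theorem \ref{thmx:main}, and Subsection \ref{subsect:smooth} deduces Theorem \ref{thmx:smooth}.
\end{itemize}

\section{Preliminaries}\label{sect:prel}
We write $\cat$ for the $\infty$-category of possibly large $\infty$-categories, and we enlarge the universe when needed. The cocartesian unstraightening of $G:\B\to\cat$ is denoted by $\int_\B G$.

\subsection{Correspondences}
Let $\A$ be a 1-category with two classes of morphisms, called \emph{backward} and \emph{forward}. Assume that both contain the isomorphisms and are closed under composition, and that each is stable under pullback along the other. The spans $X\leftarrow W\to Y$ with backward left leg and forward right leg are the morphisms of a $(2,1)$-category $\corr(\A)$. This construction is functorial for functors that preserve the two classes and their pullbacks, and it commutes with fiber products \cite{Bar,HHLN}. We write $\corr(\C,E)$ if all morphisms of $\C$ are backward and those in $E$ are forward.

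\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Let $\eta:u\to v$ be a natural transformation between such functors. If its components are forward and its naturality squares at backward morphisms are cartesian, it induces $\eta_!:\corr(u)\to\corr(v)$. With ``forward'' and ``backward'' interchanged, it induces $\eta^*:\corr(v)\to\corr(u)$. Both statements follow by applying $\corr$ to $\A\times[1]$.
\item\label{C2} The backward and forward morphisms form a factorization system on $\corr(\A)$ \cite{HHLN}, and hence on the total category $\cL$ of any left fibration over it. Factorization therefore reflects $\cL_{/x}$ onto the forward morphisms into $x$, and coreflects $\cL_{x/}$ onto the backward morphisms out of $x$ \cite[Lemma 5.2.8.19]{HTT}.
\end{enumerate}

\subsection{Limits, subfunctors and localizations}
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} A functor $u$ is \emph{initial}, meaning that restriction along it does not change limits, if and only if every comma category $u\downarrow b$ is weakly contractible \cite[Theorem 4.1.3.1]{HTT}. Left adjoints are initial, and so in particular are inclusions of coreflective subcategories.
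\item\label{L2} Let $G:\B\to\E$ be a functor. Monomorphisms $G'(b)\to G(b)$ to which all transition maps restrict assemble uniquely into a subfunctor. The dual statement holds for epimorphisms. We apply this to full subcategories and to localizations. It is functorial in $G$, since $\B$ may have a category of functors as a factor.
\item\label{L3} A functor with a fully faithful left or right adjoint is the localization at the morphisms that it inverts.
\end{enumerate}

\subsection{Adjoinable squares}
Consider a commutative square of $\infty$-categories $l'a\simeq bl$, where $l$ and $l'$ have right adjoints $r$ and $r'$. Its \emph{mate} is
\[ ar\to r'l'ar\simeq r'blr\to r'b. \]
If the mate is invertible, the square is \emph{right adjoinable}, and we say that the right adjoints \emph{commute} with $a$ and $b$. We use the same language for left adjoints. When all four functors have the form $f^*$ or $g_!$, we always mean the square attached to a cartesian square. Mates are compatible with pasting \cite[\S2]{KS}. All 2-cells are taken in the homotopy 2-category of $\infty$-categories.

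\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Let $l:G\to H$ and $r:H\to G$ be transformations of functors $\B\to\cat$. Let $\epsilon:lr\to\id$ be a modification whose components are counits. Then the naturality squares of $l$ and $r$ are mates of each other, so both are adjoinable, and the units form a modification. Indeed, the modification identities for counits and for units are the two equivalent ways of expressing the mate relation \cite[\S2]{KS}. The same holds with units and counits interchanged.
\item\label{M2} If each component of $l:G\to H$ has a right adjoint, these adjoints assemble into a functor $r:\int_\B H\to\int_\B G$ over $\B$, right adjoint to $l$ (the dual of \cite[Proposition 7.3.2.6]{HA}). It sends the cocartesian lift of $h:b\to b'$ at $M\in H(b)$ to a cocartesian edge if and only if the mate of the naturality square at $h$ is invertible on $M$.
\end{enumerate}

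\section{Nagata setups and Nagata functors}\label{sect:nagata}
In this section we prove Proposition \ref{propx:nagata}. Tensor products and stability play no role yet.

\subsection{Definition of Nagata functors}
\begin{defn}
An \emph{ordinary Nagata setup} $(\C,E,I,P)$ is a 1-category $\C$ with classes of morphisms $I,P\subseteq E$ such that:
\begin{enumerate}[label=(\arabic*),nosep]
\item each of $E,I,P$ contains the isomorphisms and is closed under composition, and pullbacks of its members along arbitrary morphisms exist and belong to it;
\item if $g$ and $gf$ belong to one of these classes, then so does $f$ (\emph{cancellation});
\item the morphisms in $I$ are monomorphisms;
\item every $f\in E$ has a \emph{compactification}, that is, a factorization $f=pi$ with $i\in I$ and $p\in P$.
\end{enumerate}
We call the morphisms in $P$ \emph{proper}. We call those in $I$ \emph{open}, and write them as $U\subset X$.
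\end{defn}

We fix such a setup. For $f:W\to Y$ in $E$, let $\cpt(f)$ be the category of compactifications $W\subset\overline W\to Y$, with morphisms under $W$ and over $Y$.

\begin{lem}\label{lem:cpt}
The category $\cpt(f)$ is cofiltered, hence weakly contractible.
\end{lem}
\begin{proof}
A finite diagram of compactifications has a limit $L$ in the category $P_{/Y}$ of objects proper over $Y$. The map $W\to L$ is in $E$ by cancellation. Any compactification of it gives a cone on the diagram.
\end{proof}

\begin{defn}\label{defn:nagata}
A functor $D:\corr(\C,E)\to\cat$ is \emph{Nagata} if the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} For $i\in I$, the base change isomorphism $\id\simeq i^*i_!$ is the unit of an adjunction $i_!\dashv i^*$.
\item\label{N2} For a monomorphism $j\in P$, the base change isomorphism $j^*j_!\simeq\id$ is the counit of an adjunction $j^*\dashv j_!$.
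\item\label{N3} For $p:X\to Y$ in $P$, with diagonal $\Delta$ and projections $p_1,p_2:X\times_YX\to X$, the map
\[ \epsilon_p:\ p^*p_!\simeq p_{1!}p_2^*\longrightarrow p_{1!}\Delta_!\Delta^*p_2^*\simeq\id \]
given by the unit from \ref{N2} is the counit of an adjunction $p^*\dashv p_!$.
\end{enumerate}
These functors span a full subcategory $\nag(\C,E)$ of $\fun(\corr(\C,E),\cat)$. We write $D^*$ for the restriction of $D$ to $\C^\op$.
\end{defn}

\begin{lem}\label{lem:adjoinable}
Let $D:\corr(\C,E)\to\cat$ be a functor, and let $i$ and $p$ range over $I$ and $P$.
\begin{enumerate}[label=(\alph*)]
\item If $D$ is Nagata, then the right adjoint of $p^*$ and the left adjoints of $p_!$ and $i^*$ commute with all $f^*$, with all $g_!$, and with all transformations between Nagata functors.
\item Suppose that the functors $i^*$ have left adjoints that commute with $g_!$ for $g\in I$, and that the functors $p_!$ have left adjoints $p^\natural$ that commute with $f^*$ for $f\in P$. Then $D$ is Nagata.
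\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix $Y$ and put $\B=\nag(\C,E)\times\corr(\C_{/Y},E)$. Fiber product over $Y$ gives a functor
\[ \corr(E_{/Y})\to\fun(\B,\cat),\qquad X\mapsto\big((D,T)\mapsto D(X\times_YT)\big). \]
So for morphisms in $E_{/Y}$, the isomorphisms in \ref{N1} and \ref{N2} are modifications over $\B$. By \ref{M1} the unit for $\Delta$ is a modification, and hence so is $\epsilon_p$. Now apply \ref{M1} to $i$ and $p$ with target $Y$.

(b) A map $p^*p_!\to\id$ is a counit if and only if its mate $p^*\to p^\natural$ is invertible, and dually for units. So \ref{N1} and \ref{N2} are the hypotheses for the pullback of a monomorphism along itself. By pasting, the mate of $\epsilon_p$ is
\[ p^*\longrightarrow p_{1!}\Delta_!\Delta^*p_1^\natural p^*\simeq\Delta^*p_1^\natural p^*\longrightarrow\Delta^*p_2^*p^\natural\simeq p^\natural. \]
The first arrow is the unit of $\Delta^*p_1^\natural\dashv p_{1!}\Delta_!$. It is invertible because $p_{1!}\Delta_!\simeq\id$. The second arrow is invertible by hypothesis.
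\end{proof}

\subsection{Morphisms in $P$}\label{subsect:proper}
Here we work with $\nag(\C,P)$, defined using the setup in which $E=P$ and $I$ consists of the isomorphisms. Let $\bc(\C,P)$ be the $\infty$-category of functors $F:\C^\op\to\cat$ such that, for proper $p$, the functors $p^*$ have right adjoints $p_*$ that commute with all $f^*$. Its morphisms are the transformations that commute with all $p_*$.

\begin{prop}\label{prop:proper}
The functor $\nag(\C,P)\to\bc(\C,P)$, $D\mapsto D^*$, is an equivalence.
\end{prop}

This functor is well defined by Lemma \ref{lem:adjoinable}(a). We will construct a functor $F\mapsto\widetilde F$ in the other direction. Lemmas \ref{lem:existence} and \ref{lem:uniqueness} show that it is an inverse, which proves the proposition.

Consider the category of proper arrows $Y\to X$ and commutative squares. Declare all squares backward. Declare a square forward if it is invertible on $Y$ and proper on $X$. Let $\cH$ be the resulting category of correspondences. Source and target give functors
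\[ \C^\op\xleftarrow{\ s\ }\cH\xrightarrow{\ t\ }\corr(\C,P). \]
The morphisms from $(Y\to X)$ to $(Y'\to X')$ over a span $X\leftarrow W\to X'$ form the set of $X'$-morphisms $Y'\to Y\times_XW$. Those given by isomorphisms are closed under composition. Hence $t$ is a cocartesian fibration with fibers $(P_{/X})^\op$.

For $F\in\bc(\C,P)$, the composite cocartesian fibration $\int_\cH Fs\to\cH\to\corr(\C,P)$ classifies a functor
\[ \fam(F):\corr(\C,P)\to\cat. \]
An object of $\fam(F)(X)$ is a pair $(Y,B)$ with $y:Y\to X$ proper and $B\in F(Y)$. A morphism $(Y,B)\to(Y',B')$ consists of an $X$-morphism $h:Y'\to Y$ and a map $h^*B\to B'$. We call it \emph{cocartesian} if the latter map is invertible. The functor $f^*$ pulls back $Y$ and $B$, and $p_!$ composes $y$ with $p$.

The fully faithful functors $\iota:F(X)\to\fam(F)(X)$, $A\mapsto(X,A)$, are natural in $X\in\C^\op$ and in $F$. They have right adjoints
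\[ \rho(Y,B)=y_*B. \]
We have $\rho p_!\simeq p_*\rho$, and base change gives $\rho f^*\simeq f^*\rho$. Likewise $\rho$ commutes with the morphisms of $\bc(\C,P)$. So all of these functors preserve the class of morphisms inverted by $\rho$. Localizing at this class gives, by \ref{L2}, a transformation $\fam(F)\to\widetilde F$ of functors on $\corr(\C,P)$, natural in $F$.

\begin{lem}\label{lem:existence}
The functor $\widetilde F$ is Nagata, and $F\simeq(\widetilde F)^*$ naturally in $F$.
\end{lem}
\begin{proof}
By \ref{L3}, $\rho$ is a localization. Since $\rho\iota\simeq\id$, the transformation $\iota$ induces the stated equivalence.

For proper $p:X\to X'$, the description of morphisms above gives an adjunction $p^*\dashv p_!$ for $\fam(F)$. Its unit at $(Y',B')$ is cocartesian over the projection $Y'\times_{X'}X\to Y'$. Its counit at $(Y,B)$ is cocartesian over the graph $Y\to Y\times_{X'}X$. Any map $p^*p_!\to\id$ whose components are cocartesian over these graphs is again a counit, because each component differs from the given one by an automorphism of $B$. This proves \ref{N2}. The map $\epsilon_p$ is composed of isomorphisms and the unit for $\Delta$, so its components are cocartesian, and they lie over the graphs. This proves \ref{N3} for $\fam(F)$. The units, counits and base change isomorphisms all descend to the localizations, so $\widetilde F$ is Nagata too.
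\end{proof}

For uniqueness we need a second category of correspondences $\Gamma$, whose objects are proper arrows $X\to S$. A square $(X'\to S')\to(X\to S)$ is declared forward if $S'\to S$ is invertible, and backward if $X'\to X\times_SS'$ is a monomorphism. Let $\pi:\Gamma\to\corr(\C,P)$ be the functor that forgets $S$.

\begin{lem}\label{lem:gamma}
The restriction $\pi^*:\fun(\corr(\C,P),\cat)\to\fun(\Gamma,\cat)$ is fully faithful.
\end{lem}
\begin{proof}
We show that every $G$ is the right Kan extension of $G\pi$. An object of $T\downarrow\pi$ consists of a proper arrow $X\to S$ and a span $T\leftarrow W\to X$. Let $\mathcal R$ be the full subcategory where $W\to X$ is invertible. It is coreflective, with counit the forward morphism $(W\to S)\to(X\to S)$.

The opposite of $\mathcal R$ is the 1-category of diagrams $T\leftarrow X\to S$ and backward squares over $T$. The forgetful functor $\mathcal R^\op\to\C_{/T}$ has the left adjoint $X'\mapsto(T\leftarrow X'=X')$. Indeed, any map $X'\to X$ extends uniquely to a square $(X'=X')\to(X\to S)$. This square is backward because the graph $X'\to X\times_SX'$ is a monomorphism. Thus $\mathcal R\to(\C_{/T})^\op$ is a left adjoint, and \ref{L1} gives
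\[ \lim_{T\downarrow\pi}G(X)\simeq\lim_{\mathcal R}G(X)\simeq\lim_{X\in(\C_{/T})^\op}G(X)\simeq G(T). \]
This equivalence is evaluation at $X=S=T$, so it is inverse to the unit of the Kan extension.
\end{proof}

\begin{lem}\label{lem:uniqueness}
There is an equivalence $\widetilde{D^*}\simeq D$, natural in $D\in\cN:=\nag(\C,P)$.
\end{lem}
\begin{proof}
Put $\cH_\Gamma=\cH\times_{\corr(\C,P)}\Gamma$. This is a category of correspondences whose objects are chains $Y\to X\to S$ of proper maps, and whose forward morphisms change only $X$. Consider the graph and the projection
\[ Y\xrightarrow{\ \gamma\ }X\times_SY\xrightarrow{\ q\ }X, \]
which are both proper. The naturality squares of $q$ at forward morphisms are cartesian. The naturality square of $\gamma$ at a backward morphism
\begin{equation}\label{eq:backward}
(Y'\to X'\to S')\longrightarrow(Y\to X\to S)
\end{equation}
is cartesian because $X'\to X\times_SS'$ is a monomorphism. So \ref{C1} gives transformations
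\[ D(Y)\xrightarrow{\ \gamma_!\ }D(X\times_SY)\xleftarrow{\ q^*\ }D(X) \]
of functors on $\cN\times\cH_\Gamma$. Let $q_*$ be the right adjoint from \ref{M2}, and form the composite
\[ \Phi:\int_{\cN\times\cH_\Gamma}D(Y)\xrightarrow{\gamma_!}\int_{\cN\times\cH_\Gamma}D(X\times_SY)\xrightarrow{q_*}\int_{\cN\times\cH_\Gamma}D(X)\longrightarrow\int_{\cN\times\Gamma}D(X). \]
As fibrations over $\cN\times\Gamma$, its source and target classify $\fam(D^*)\pi$ and $D\pi$.

We claim that $\Phi$ preserves cocartesian edges over $\cN\times\Gamma$. By \ref{M2}, it suffices to consider an edge of $\cN\times\cH_\Gamma$ that is cocartesian over $\cN\times\Gamma$, and to show that the mate for $q_*$ along it is invertible on the objects $\gamma_!B$. For morphisms of $\cN$ and for forward morphisms, this is Lemma \ref{lem:adjoinable}(a).

The remaining case is \eqref{eq:backward} with $Y'=X'\times_XY$. Write $f:X'\to X$, and factor the induced map as
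\[ X'\times_{S'}Y'\xrightarrow{\ k\ }X'\times_SY\xrightarrow{f\times\id}X\times_SY. \]
The map $k$ is a base change of $X'\to X\times_SS'$, so it is a proper monomorphism. Let $q'':X'\times_SY\to X'$ be the projection. By pasting, the mate in question is
\[ f^*q_*\gamma_!B\longrightarrow q''_*(f\times\id)^*\gamma_!B\longrightarrow q''_*k_*k^*(f\times\id)^*\gamma_!B. \]
The first arrow is invertible by Lemma \ref{lem:adjoinable}(a). The pullback of $\gamma$ along $f\times\id$ is $Y'\to X'\times_SY$, which factors through $k$. Hence $(f\times\id)^*\gamma_!B$ lies in the essential image of $k_!\simeq k_*$. This functor is fully faithful by \ref{N2}, so the second arrow is invertible too. The claim follows.

Thus $\Phi$ is a transformation $\fam(D^*)\pi\to D\pi$, natural in $D$. By Lemma \ref{lem:gamma} it comes from a transformation $\fam(D^*)\to D$, natural in $D$. To compute its component at $X$, take $S=X$. Then $\gamma=\id$ and $q=y$, so the component is $\rho:(Y,B)\mapsto y_*B$. By \ref{L3} it induces an equivalence $\widetilde{D^*}\simeq D$.
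\end{proof}

\subsection{Morphisms in $I$}\label{subsect:open}
\begin{defn}
A functor $F\in\bc(\C,P)$ \emph{has supports} if, for every open $i:U\subset X$, the functor $i^*$ has a fully faithful left adjoint, and the essential images $F_U(X)\subseteq F(X)$ of these adjoints satisfy
\begin{equation}\label{eq:supports}
f^*F_U(X)\subseteq F_{f^{-1}U}(X'),\qquad p_*F_{p^{-1}U}(X')\subseteq F_U(X)
\end{equation}
for all $f:X'\to X$ and all proper $p:X'\to X$. Let $\bc(\C,P,I)\subseteq\bc(\C,P)$ consist of these functors and the morphisms that preserve the subcategories $F_U(X)$.
\end{defn}

Since left adjoints compose, $F_V(X)\subseteq F_U(X)$ whenever $V\subset U\subset X$.

\begin{prop}\label{prop:nagata}
The functor $\nag(\C,E)\to\bc(\C,P,I)$, $D\mapsto D^*$, is an equivalence.
\end{prop}

Let $G\in\nag(\C,P)$ be such that $G^*$ has supports. Then \eqref{eq:supports} also holds with $p_!$ in place of $p_*$. Let $RG$ be the right Kan extension of $G$ along $e:\corr(\C,P)\to\corr(\C,E)$. An object of
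\[ RG(X)=\lim_{X\downarrow e}G(Y) \]
is a compatible family of objects $A_{W,Y}\in G(Y)$, indexed by the spans $X\leftarrow W\to Y$ with right leg in $E$. Let $G^+(X)\subseteq RG(X)$ be the full subcategory of families such that
\[ A_{W,Y}\in G_V(Y)\quad\text{whenever $W\to Y$ factors through an open $V\subset Y$.} \]
Precomposing with a span replaces $W$ by an object over $W$. So $G^+$ is a subfunctor of $RG$.

\begin{lem}\label{lem:kan}
Evaluation at the identity span is an equivalence $G^+(X)\to G(X)$.
\end{lem}
\begin{proof}
Let $\cQ\subseteq X\downarrow e$ be the full subcategory where $W\to Y$ is open. Let $\cQ'\subseteq\cQ$ be the full subcategory where it is also proper. By \eqref{eq:supports}, the categories $G_W(Y)$ form a subfunctor $G^0$ of $G$ on $\cQ$. We show that each of the restrictions
\[ G^+(X)\longrightarrow\lim_\cQ G^0\longrightarrow\lim_{\cQ'}G^0\longrightarrow G(X) \]
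is an equivalence.

\emph{The first map.} Fix $\ell=(X\leftarrow W\to Y)$. Backward morphisms out of objects of $\cQ$ stay in $\cQ$. By \ref{C2}, the category $\cQ\downarrow\ell$ therefore reflects onto its full subcategory of forward morphisms, which is $\cpt(W\to Y)$. This is weakly contractible, so $\cQ$ is initial and $RG(X)\simeq\lim_\cQ G$.

It remains to see that a family whose restriction to $\cQ$ lies in $G^0$ belongs to $G^+(X)$. Suppose that $W\to Y$ factors through $V\subset Y$, and choose a compactification $W\subset\overline W\xrightarrow{p}Y$. Then $W\subset p^{-1}V$, so $A_{W,Y}\simeq p_!A_{W,\overline W}$ lies in $G_V(Y)$ by \eqref{eq:supports}.

\emph{The second map.} We show that $G^0$ is right Kan extended from $\cQ'$. Fix $\ell=(X\leftarrow W\subset Y)$ in $\cQ$. Let $\cT\subseteq\C_{/Y}$ be the full subcategory of those $T$ for which $W_T:=W\times_YT\to T$ is proper. If a span $Y\leftarrow T\to Y'$ carries $\ell$ into $\cQ'$, then $T\in\cT$ by cancellation. By \ref{C2}, the category $\ell\downarrow\cQ'$ therefore coreflects onto $\cT^\op$. Moreover, $T\mapsto W_T$ is right adjoint to the inclusion $\C_{/W}\subseteq\cT$. Now \ref{L1} gives
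\[ \lim_{\ell\downarrow\cQ'}G^0\simeq\lim_{T\in\cT^\op}G_{W_T}(T)\simeq\lim_{T\in\cT^\op}G(W_T)\simeq G(W), \]
where the middle equivalence is restriction to $W_T$. Under this identification, the canonical map from $G^0(\ell)=G_W(Y)$ is restriction to $W$, which is an equivalence.

\emph{The third map.} The category $\cQ'$ is a full subcategory of $\corr(\C,P)_{X/}$ that contains $\id_X$. So $\id_X$ is an initial object of $\cQ'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nagata}]
Let $D\in\nag(\C,E)$. By \ref{N1}, $D_U(X)$ is the essential image of $i_!$. Functoriality of $D$ then gives \eqref{eq:supports}, and all transformations preserve these subcategories. By Proposition \ref{prop:proper}, it remains to show that $D\mapsto De$ and $G\mapsto G^+$ are mutually inverse.

By Lemma \ref{lem:kan}, the counit of the Kan extension restricts to a natural equivalence $G^+e\simeq G$. So $G^+$ satisfies \ref{N2} and \ref{N3}. For $i:U\subset X$, the functor $i_!:G^+(U)\to G^+(X)\simeq G(X)$ is evaluation at the span $U=U\to X$, so it lands in $G_U(X)$. Hence $\map(i_!A,B)\to\map(i^*i_!A,i^*B)$ is an equivalence, which is \ref{N1}.

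Conversely, the unit $D\to R(De)$ sends $A$ to the family $(g_!f^*A)$, indexed by the spans $X\xleftarrow{f}W\xrightarrow{g}Y$. If $g$ factors through an open $i$, then $g_!$ factors through $i_!$. So the unit lands in $(De)^+$. It is an equivalence onto $(De)^+$ by the triangle identity and Lemma \ref{lem:kan}.
\end{proof}

\section{Nagata setups with complements and local six-functor formalisms}\label{sect:local}

\subsection{Nagata setups with complements}
\begin{defn}\label{defn:complements}
A \emph{Nagata setup with complements} is an ordinary Nagata setup $(\C,All,I,P)$ with a terminal object $*$ and a strict initial object $\emptyset$, such that:
\begin{enumerate}[label=(\arabic*),nosep]
\item for every open $U\subset X$ there is a proper monomorphism $X\setminus U\to X$, through which a morphism $T\to X$ factors if and only if $T\times_XU=\emptyset$;
\item every morphism that is both open and proper has the form $X\setminus V\to X$ for some open $V\subset X$.
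\end{enumerate}
An object $X$ is \emph{complete} if $X\to*$ is proper. If $p:X'\to X$ is proper and $p^{-1}U\to U$ is invertible, the cartesian square with corners $X'\setminus p^{-1}U$, $X'$, $X\setminus U$ and $X$ is an \emph{abstract blowup square}.
\end{defn}

By (1), complements are stable under pullback. The full subcategory $\comp$ of complete objects is closed under finite limits and contains $\emptyset=*\setminus*$. All of its morphisms are proper.

\begin{example}
Varieties over a field (reduced separated schemes of finite type) form such a setup, by Nagata's compactification theorem. So do locally compact Hausdorff spaces.

So does every noetherian Nagata setup in the sense of \cite[\S4.1]{Kui23}, which is by definition a 1-category whose open morphisms are monomorphisms. Condition (1) follows from axioms (vi) and (viii) there, on closed complements and their pullbacks. Condition (2) follows from axiom (vii), on open complements. As in the arguments of \cite{Kui23}, open and closed complements are understood to be mutually inverse. The closed immersions are then the maps $X\setminus U\to X$, and the two notions of abstract blowup square agree.
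\end{example}

\subsection{Local six-functor formalisms}
Fix a Nagata setup with complements. Let $\C_\times$ be the category of finite tuples $(X_a)_{a\in A}$ of objects of $\C$. A morphism $(X_a)_{a\in A}\to(Y_b)_{b\in B}$ consists of a partial map $\beta:B\dashrightarrow A$ and components $X_a\to\prod_{\beta(b)=a}Y_b$. For a class $M$ of morphisms of $\C$, let $M_\times$ consist of the morphisms with components in $M$. Let $M_-\subseteq M_\times$ consist of those for which $\beta$ is a bijection. Then $(\C_\times,All_-,I_-,P_-)$ is an ordinary Nagata setup, in which the pullback of $(Y'_b)\to(Y_b)$ has the entries $X_a\times_{\prod Y_b}\prod Y'_b$.

A lax symmetric monoidal functor $\corr(\C)\to\cat$ is a functor $D:\corr(\C_\times,All_-)\to\cat$ for which the projections give equivalences $D((X_a))\simeq\prod_aD(X_a)$. The next definition is that of \cite[\S3.2 and \S4.3]{Kui23}. As always, the adjoinability conditions refer to cartesian squares.

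\begin{defn}\label{defn:6ff}
A \emph{local six-functor formalism} is a lax symmetric monoidal functor $D$ as above, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item for $i\in I_-$ and $p\in P_-$, the functors $i^*$ and $p_!$ have left adjoints, and these commute with $g_!$ for $g\in I_-$ and with $f^*$ for $f\in P_\times$;
\item for $X$ and $f$ in $\C$, the category $D(X)$ is presentable and stable, and $f^*$, $f_!$ and all $A\otimes-$ have right adjoints;
\item $D(\emptyset)=0$, and \eqref{eq:loc} is a fiber sequence for every open $U\subset X$.
\end{enumerate}
The morphisms of $\sixloc$ are the transformations that preserve colimits and commute with the left adjoints in (i).
\end{defn}

Let $\A$ be $\C$ or $\comp$. By \cite[Proposition 2.4.1.7 and Theorem 2.4.3.18]{HA}, lax symmetric monoidal functors $\A^\op\to\cat$ are equivalent to functors $F:\A^\op\to\calg(\cat)$, and likewise for $\prst$. The functor $F_\times$ on $\A_\times^\op$ that corresponds to $F$ sends $(f_b):T\to(X_b)$ to $(A_b)\mapsto\bigotimes_bf_b^*A_b$.

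\begin{rmk}\label{rmk:projection}
We have $F_\times\in\bc(\A_\times,P_-)$ if and only if, for proper $p$, the right adjoints $p_*$ exist and satisfy base change and the projection formula. These two conditions are the cases of $T\to X$ and of the diagonal $X\to(X,X)$. Conversely, a morphism in $P_-$ is a composite of morphisms that change a single entry, say by $p:X'\to X_1$. The mate for such a morphism along $T\to(X_b)$ is
\[ f_1^*p_*A_1\otimes M\longrightarrow(p'_*f_1'^*A_1)\otimes M\longrightarrow p'_*(f_1'^*A_1\otimes p'^*M),\qquad M=\bigotimes_{b\neq1}f_b^*A_b, \]
where $p'$ and $f_1'$ are the base changes of $p$ and $f_1$. This is base change followed by the projection formula. In particular, condition (2) of Theorem \ref{thmx:main} is the BC-property of \cite[\S4.5]{Kui23}.
\end{rmk}

\begin{defn}
A \emph{system} on $\A$ is a functor $F:\A^\op\to\calg(\prst)$ with $F(\emptyset)=0$, such that for every proper $p$ the functor $p_*$ preserves colimits and satisfies base change and the projection formula. Morphisms of systems are transformations that commute with all these $p_*$.
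\begin{itemize}[nosep]
\item Let $\Exc$ be the $\infty$-category of systems on $\comp$ that send abstract blowup squares to pullbacks.
\item Let $\Loc$ be the $\infty$-category of systems on $\C$ such that, for every open $i$ with complement $j$, the functor $i^*$ has a fully faithful left adjoint $i_\natural$ with essential image $\ker j^*$.
\end{itemize}
\end{defn}

By the adjoint functor theorem, $\Exc$ is the target category in Theorem \ref{thmx:main}.

\begin{prop}\label{prop:loc}
Restriction to inverse images is an equivalence $\sixloc\to\Loc$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:adjoinable}, condition (i) says exactly that $D\in\nag(\C_\times,All_-)$, and every transformation commutes with the left adjoints in (i). For such $D$ we have $p_!\simeq p_*$ and $i_!\dashv i^*$. Every $f_!$ is a composite $p_!i_!$. By Remark \ref{rmk:projection} and the adjoint functor theorem, (ii) and (iii) therefore hold if and only if $D^*=F_\times$ for some $F\in\Loc$.

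By Proposition \ref{prop:nagata} for $\C_\times$, it remains to check that $F_\times$ has supports for every $F\in\Loc$, and that morphisms of $\Loc$ preserve supports. Here $F_U(X)=\ker j^*$. This gives the statement about morphisms. Together with base change, it also gives \eqref{eq:supports} for morphisms of $\C$. For tuples, we need in addition that $F_U(X)\otimes F_V(X)\subseteq F_{U\cap V}(X)$. Kernels of symmetric monoidal functors are ideals, so such a product $A$ lies in both $F_U(X)$ and $F_V(X)$. For $i:U\subset X$ we then have $A\simeq i_\natural i^*A$ with $i^*A\in F_{U\cap V}(U)$. Hence $A\in F_{U\cap V}(X)$.
\end{proof}

\subsection{Reducing to $\comp$}\label{subsect:comp}
Let $F$ be a system on $\A$. Let $X\in\A$, and let $U\subset X$ be open in $\C$, with complement $j:Z\to X$. Put
\[ F_U(X)=\ker j^*,\qquad e_U=\operatorname{fib}(1\to j_*1). \]
Base change shows that $j_*$ is fully faithful. The projection formula gives fiber sequences
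\begin{equation}\label{eq:triangle}
e_U\otimes A\longrightarrow A\longrightarrow j_*j^*A.
\end{equation}
Hence $\lambda_U=e_U\otimes-:F(X)\to F_U(X)$ is right adjoint to the inclusion. It is thus a colimit-preserving localization, and its kernel is the tensor ideal $j_*F(Z)=j_*1\otimes F(X)$. A localization that is compatible with tensor products is symmetric monoidal, and is universal as such \cite[Propositions 2.2.1.9 and 4.1.7.4]{HA}. So $\lambda_U$ is an epimorphism in $\calg(\prst)$, and a morphism out of $F(X)$ factors through it if and only if it kills $j_*1$.

\begin{lem}\label{lem:blowup}
Let $p:X'\to X$ be proper, let $U'=p^{-1}U$, and let $j':Z'\to X'$ be its complement.
\begin{enumerate}[label=(\alph*),nosep]
\item The adjunction $p^*\dashv p_*$ restricts to $F_U(X)\rightleftarrows F_{U'}(X')$, and the right adjoints commute with $\lambda_U$ and $\lambda_{U'}$.
\item The restricted adjunction is an equivalence if and only if $\Psi:F(X)\to F(X')\times_{F(Z')}F(Z)$ is an equivalence.
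\end{enumerate}
\end{lem}
\begin{proof}
(a) The adjunction restricts by base change. On passing to left adjoints, the mate $\lambda_Up_*\to p_*\lambda_{U'}$ becomes $e_{U'}\otimes p^*A\to p^*A$ for $A\in F_U(X)$. This is invertible because $p^*A\in F_{U'}(X')$.

(b) If $\Psi$ is an equivalence, take fibers over $0\in F(Z)$. Conversely, suppose that the restricted adjunction is an equivalence. The right adjoint of $\Psi$ is $\Psi^R(B,C)=p_*B\times_{p_*j'_*j'^*B}j_*C$, so there are fiber sequences
\[ p_*(e_{U'}\otimes B)\longrightarrow\Psi^R(B,C)\longrightarrow j_*C. \]
The unit $A\to\Psi^R\Psi A$ maps \eqref{eq:triangle} to this sequence. On the last term it is the identity. On the first term it is the unit of the restricted adjunction, since $p^*e_U\simeq e_{U'}$ by base change. So $\Psi$ is fully faithful. If $\Psi^R(B,C)=0$, then applying $j^*$ gives $C=0$. It follows that $B\in F_{U'}(X')$ and $p_*B=0$, so $B=0$. Thus $\Psi^R$ is conservative, and $\Psi$ is an equivalence.
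\end{proof}

Let $\pair$ be the category of opens $U\subset X$ with $X$ complete, and commutative squares. Let $u:\pair\to\C$ send $(U\subset X)$ to $U$. We call a morphism of pairs \emph{cartesian} if the square is cartesian.

\begin{lem}\label{lem:pairs}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Let $p:(U'\subset X')\to(U\subset X)$ be such that $U'\to U$ is proper. Then there is a cartesian morphism $(U'\subset X'')\to(U'\subset X')$, equal to the identity on $U'$, whose composite with $p$ is cartesian.
\item For any $\infty$-category $\E$, the functor $u^*:\fun(\C^\op,\E)\to\fun(\pair^\op,\E)$ is fully faithful. Its essential image consists of the functors that invert every morphism inverted by $u$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By cancellation, $U'\to p^{-1}U$ is open and proper. So $U'=p^{-1}U\setminus V$ for some open $V\subset p^{-1}U$. Take $X''=X'\setminus V$.

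(b) The inclusion $\cpt(U\to*)\to U\downarrow u$ is initial, because its comma category over $U\to V\subset Y$ is $\cpt(U\to Y)$. So the left Kan extension of a functor $G$ is given by
\[ (u_!G)(U)=\colim_{X\in\cpt(U\to*)^\op}G(U\subset X). \]
If $G$ inverts the stated morphisms, this is a filtered colimit of equivalences. It therefore exists, and the unit $G\to u^*u_!G$ is invertible. Since $u$ is essentially surjective, $u^*$ is conservative. So the counit is invertible too.
\end{proof}

\begin{thm}\label{thm:main}
For every Nagata setup with complements, restriction is an equivalence $\sixloc\simeq\Exc$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:loc}, it suffices to treat $\Loc$. If $F\in\Loc$, restriction to $U$ identifies $F_U(X)$ with $F(U)$. By Lemma \ref{lem:blowup}(b), $F$ therefore sends abstract blowup squares to pullbacks. So restriction gives a functor $\Loc\to\Exc$. We construct an inverse.

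\emph{Construction.} Let $F\in\Exc$. For a morphism $f:(U'\subset X')\to(U\subset X)$ of pairs, base change shows that $f^*j_*1$ is a direct image from $f^{-1}(X\setminus U)\subseteq X'\setminus U'$. So it is killed by $\lambda_{U'}$. Morphisms of systems preserve $j_*1$. By \ref{L2}, the quotients $F_U(X)$ thus form a functor $\pair^\op\to\calg(\prst)$, naturally in $F$. On a cartesian morphism $f$, this functor is the restriction of $f^*$.

By Lemma \ref{lem:blowup}(b), it inverts the cartesian morphisms inverted by $u$. By Lemma \ref{lem:pairs}(a) and two-out-of-three, it inverts all morphisms inverted by $u$. By Lemma \ref{lem:pairs}(b), it descends to
\[ \widehat F:\C^\op\to\calg(\prst),\qquad\widehat F(U)\simeq F_U(X). \]
The pairs $X\subset X$ give a natural equivalence $F\simeq\widehat F|_\comp$. In particular $\widehat F(\emptyset)=0$.

\emph{Proper morphisms.} Let $q:U'\to U$ be proper. Choose a pair $U\subset X$, compactify $U'\to X$, and apply Lemma \ref{lem:pairs}(a). This extends $q$ to a cartesian morphism $p:(U'\subset X')\to(U\subset X)$. By Lemma \ref{lem:blowup}(a), $q_*$ is a restriction of $p_*$, so it preserves colimits, and the mate $\lambda_Up_*\to q_*\lambda_{U'}$ is invertible.

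Any $V\to U$ extends to a morphism $(V\subset Y)\to(U\subset X)$, and the base change of $p$ to $Y$ is again cartesian. By pasting of mates, the base change map for $q_*$ at $\lambda_{U'}B$ is identified with the image under $\lambda_V$ of the base change map for $p_*$ at $B$. Since $\lambda_{U'}$ is essentially surjective, $q_*$ satisfies base change. The same argument applies with $-\otimes A$, or with a morphism of $\Exc$, in place of inverse image. It gives the projection formula for $q_*$, and shows that the induced transformations commute with $q_*$.

\emph{Open morphisms.} Let $V\subset U\subset X$ with $X$ complete. The functor $\widehat F(U)\to\widehat F(V)$ is $\lambda_V:F_U(X)\to F_V(X)$, whose left adjoint is the inclusion. The complement $U\setminus V\to U$ extends to the cartesian morphism $(U\setminus V\subset X\setminus V)\to(U\subset X)$. So the kernel of $\widehat F(U)\to\widehat F(U\setminus V)$ is $F_V(X)$. We have now shown that $F\mapsto\widehat F$ is a functor $\Exc\to\Loc$.

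\emph{The other composite.} Let $F\in\Loc$. The restrictions $i^*:F(X)\to F(U)$ are natural in the pair and in $F$. They kill $j_*1$ by base change, and they induce equivalences $F_U(X)\simeq F(U)$. By Lemma \ref{lem:pairs}(b), they give a natural equivalence $\widehat{F|_\comp}\simeq F$.
\end{proof}

\subsection{Reducing to $\smcomp$}\label{subsect:smooth}
Now let $\C$ be the category of varieties over a field of characteristic zero. By Hironaka's theorem \cite{Hir}, every complete variety receives a morphism from a smooth complete variety that is invertible over a dense open subset. Call a functor on $\comp^\op$ \emph{excisive} if it sends $\emptyset$ to a terminal object and abstract blowup squares to pullbacks.

\begin{lem}\label{lem:smooth}
Every excisive functor $G:\comp^\op\to\E$ is right Kan extended from $\smcomp^\op$.
\end{lem}
\begin{proof}
By the Yoneda lemma, we may assume that $G$ is a presheaf of spaces. For a presheaf $A$ and an integral $X$, put $A_X^\gen=\colim A(X')$. This filtered colimit runs over the birational morphisms $X'\to X$ with $X'$ integral and complete. Call $A\to B$ a \emph{generic equivalence} if $A_X^\gen\to B_X^\gen$ is an equivalence for all integral $X$.

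A generic equivalence between excisive presheaves is an equivalence. To see that $A(X)\simeq B(X)$, we use induction on $\dim X$. The abstract blowup squares given by closed covers reduce this to the case of integral $X$. For birational $X'\to X$, excision and the induction hypothesis give $A(X)\simeq A(X')\times_{B(X')}B(X)$. Passing to the colimit gives $A(X)\simeq B(X)$.

Let $L$ be the localization onto excisive presheaves. The functor $A\mapsto A^\gen_X$ preserves colimits. It sends a representable presheaf $h_Y$ to the set of points of $Y$ with values in the function field of $X$. So it sends $h_\emptyset$ to the empty set and abstract blowup squares to homotopy pushouts. Hence $A\to LA$ is always a generic equivalence.

Now put $A=\colim h_T$, taken over all $T\to Y$ with $T\in\smcomp$. The map $A\to h_Y$ is an equivalence on smooth complete varieties. By Hironaka's theorem it is a generic equivalence. Thus $LA\simeq Lh_Y$, and mapping into $G$ gives $G(Y)\simeq\lim G(T)$.
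\end{proof}

\begin{thm}\label{thm:smooth}
For $D,D'\in\sixloc$, restriction identifies $\map(D,D')$ with the space of monoidal transformations $D^*|_\smcomp\to D'^*|_\smcomp$ that commute with $p_*$ for all $p$ in $\smcomp$.
\end{thm}
\begin{proof}
Let $F,F'\in\Exc$ correspond to $D,D'$. By Lemma \ref{lem:smooth}, such a transformation extends uniquely to a transformation $\alpha:F\to F'$ of functors to $\calg(\prst)$. Call $p$ \emph{good} if $\alpha$ commutes with $p_*$. By Theorem \ref{thm:main}, we must show that all morphisms of $\comp$ are good. Below, $T$ always denotes a smooth complete variety.

We use two facts. First, by Lemma \ref{lem:smooth}, the inverse images along all $T\to X$ are jointly conservative. So a morphism to $X$ is good if all of its base changes to such $T$ are good. Second, $F(X)$ is generated under finite limits by the objects $t_*B$ with $t:T\to X$. This follows by induction on $\dim X$ from the formula $A\simeq\Psi^R\Psi A$ of Lemma \ref{lem:blowup}, applied to a resolution of $X$.

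By the first fact, the projections $T\times X\to X$ are good. To show that a closed immersion $j:Z\to X$ is good, we may likewise assume that $X$ is smooth. Then $jt$ is good for every $t:T\to Z$. By the second fact, $\alpha$ maps $j_*F(Z)$ into $j_*F'(Z)$. As $j_*$ is fully faithful, this means that $j$ is good.

Factoring through the graph now shows that every $t:T\to X$ is good. Finally, for any $p:X\to Y$, both $t$ and $pt$ are good. So the mate $\alpha p_*\to p_*\alpha$ is invertible on the generators $t_*B$, and $p$ is good.
\end{proof}

\end{document}
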